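\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{restatemain}{Theorem~\ref{Thm:Main}}
\newtheorem*{restateshort}{Theorem~\ref{Thm:Short}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\from}{\colon}
\newcommand{\bdy}{\partial}
\newcommand{\cover}[1]{{\widetilde{#1}}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\corners}{\operatorname{corners}}
\newcommand{\diam}{\operatorname{diam}}
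\newcommand{\fr}{\operatorname{fr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Stab}{\operatorname{Stab}}

\title[Branching and the Gromov norm]{The foliated Gromov norm detects two-sided branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Gromov norm of a taut foliation of a closed hyperbolic
three-manifold exceeds the simplicial volume if and only if the foliation
branches in both directions.  No hypothesis on the limit sets of leaves is
needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

The simplicial volume $\|M\|$ of a closed manifold $M$ is due to
Gromov~\cite{Gromov82}.  It is the infimum of the $\ell^1$--norms of the
fundamental cycles of $M$.  Calegari~\cite{Calegari00} refined it to an
invariant $\|M\|_\calF \geq \|M\|$ of a foliation $\calF$, by allowing only
simplices transverse to $\calF$.  For taut foliations of hyperbolic
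three-manifolds he proved two things.  If $\calF$ branches in at most one
direction, then the two norms agree.  If $\calF$ is \emph{asymptotically
separated}, then they differ.  The latter hypothesis asks for a leaf, in the
universal cover, having a hyperbolic half-space on each side of it.

A conjecture of Fenley says that branching in both directions implies
asymptotic separation; see~\cite{Fenley98, Calegari03}.  This leads to the
conjecture that the foliated norm detects two-sided branching;
see~\cite{Calegari00, Kuessner03}.  We prove this second conjecture, for closed
manifolds, without passing through the first.

\begin{restatemain}
Suppose that $M$ is a closed, oriented, hyperbolic three-manifold and that
$\calF$ is a taut foliation of $M$.  Then $\|M\|_\calF > \|M\|$ if and only if
$\calF$ branches in both directions.
\end{restatemain}

One step of our proof parallels the form of Novikov's technique~\cite{Novikov65} given
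by Schleimer and Segerman~\cite{SchleimerSegerman20}.  They pull a branched
surface back to a null-homotopy and add up the indices of the complementary
regions.  The sum forces a boundary bigon, for which a vertical loop has no
room.  We apply this count to \emph{zigzags}: transverse paths that reverse
direction only across a branching.  We find that no homotopy can reduce the
number of reversals.  Counting reversals thus gives an unbounded pseudo-metric
on $\pi_1(M)$, in which the edges of transverse simplices are uniformly short.

The rest of the proof is ergodic theory.  It shows that short edges are
incompatible with a norm close to $\|M\|$.  The terms in the following
statement are defined in Section~\ref{Sec:Background}.

\begin{restateshort}
Suppose that $d$ is an unbounded, left-invariant pseudo-metric on $\pi_1(M)$
which has a branching half-space.  Then for every $K$ there is an
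$\epsilon > 0$ so that every $K$--short fundamental cycle has norm at least
$\|M\| + \epsilon$.
\end{restateshort}

This applies even where separation at infinity fails.  For example, the kernel
in the next statement has the whole sphere as its limit set.  To deduce the
statement, pull back the word metric and one side of an edge of the Cayley
tree.

\begin{corollary}
Suppose that $\pi_1(M)$ surjects the free group of rank two.  Fix $K$.  The
one-vertex fundamental cycles of $M$, all of whose edges map to words of length
at most $K$, have norms bounded away from $\|M\|$. \qed
\end{corollary}

We do not prove Fenley's conjecture, we do not treat cusped manifolds, and our
argument gives no estimate for $\epsilon$.

\subsection*{Previous work}
Jungreis~\cite{Jungreis97} showed that fundamental cycles, with norms tending
to $\|M\|$, equidistribute among the regular ideal tetrahedra.  Calegari
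combines this with asymptotic separation, which forbids an open set of such
tetrahedra.  Kuessner~\cite{Kuessner03} extends that argument to cusped
manifolds.  If leaves have full limit sets then no single ideal tetrahedron is
forbidden, and so the obstruction has to be a global one.
Section~\ref{Sec:Efficient} follows Jungreis, but additionally records where
the vertices of the simplices lie.

Counting breaks along paths in a non-Hausdorff leaf space is a standard device;
see for example~\cite{RobertsShareshianStein03}.  In Section~\ref{Sec:Proof} we
trade one lattice for another, as is done in the theory of measure
equivalence~\cite{BaderFurmanSauer13}.  The final claims of that section are a
coarse version of the Mautner phenomenon.  They are modelled on the metric
ergodicity of Bader and Furman~\cite{BaderFurman14}, and its coarse form
in~\cite{BaderCapraceFurmanSisto22}.

\section{Background}
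\label{Sec:Background}

We fix a closed, connected, oriented, hyperbolic three-manifold
$M = \Gamma \backslash \HH^3$.  Here $\Gamma = \pi_1(M)$ is a subgroup of
$G = \PSL(2, \CC)$.  We also fix a point $o \in \HH^3$ and a bounded Borel
fundamental domain $\Omega$ for $\Gamma$, containing $o$.  The \emph{label} of
a point $p \in \HH^3$ is the element $[p] \in \Gamma$ with
$p \in [p] \cdot \Omega$.

\subsection{Foliations}
Suppose that $\calF$ is a foliation of $M$ by smooth surfaces.  It is
\emph{taut} if every leaf meets a closed transversal.  Let $\cover{\calF}$ be
its lift to $\HH^3$, and choose a co-orientation of $\cover{\calF}$.  We refer
to~\cite[Chapter~4]{Calegari07} for the basic theory.

\begin{theorem}[Novikov~\cite{Novikov65}, Solodov~\cite{Solodov82}]
\label{Thm:Novikov}
Suppose that $\calF$ is taut.  Then every leaf of $\cover{\calF}$ is a properly
embedded plane, and no transversal meets it twice. \qed
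\end{theorem}

Thus a leaf $\lambda$ of $\cover{\calF}$ has two open \emph{sides}: the
positive side $\lambda^+$ and the negative side $\lambda^-$.  We write
$\lambda < \mu$ if a positive transversal runs from $\lambda$ to $\mu$.  This
is a partial order.  If $\lambda_0 < \cdots < \lambda_k$ then any point of
$\lambda_0$ is joined to any point of $\lambda_k$ by a positive transversal
meeting all of the $\lambda_i$.  Two leaves are \emph{comparable} if some
transversal meets both.  Comparability is an open condition.

We say that $\calF$ \emph{branches in both directions} if some pair of
incomparable leaves has a common lower bound, and some pair of incomparable
leaves has a common upper bound.

\begin{lemma}
\label{Lem:Cofinal}
Suppose that $\calF$ is taut and co-orientable.  For any leaves $\lambda$ and
$\mu$ of $\cover{\calF}$ there are $g, g' \in \Gamma$ with
$g' \lambda < \mu < g \lambda$.
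\end{lemma}

\begin{proof}
Call two leaves of $\calF$ equivalent if each is reached from the other by a
positive transversal.  By tautness this is an equivalence relation, and the
union of the leaves in a class is open.  Since $M$ is connected, there is only
one class.  Now lift to $\HH^3$.
\end{proof}

\subsection{Cycles}
A \emph{fundamental cycle} is a real singular three-cycle
$z = \sum a_i \sigma_i$ representing $[M]$.  Its \emph{norm} is $\sum |a_i|$.
A singular simplex is \emph{transverse} to $\calF$ if the pull-back of $\calF$
is topologically conjugate to the foliation of the simplex by the level sets of
an affine function.  The infimum of the norms of the fundamental cycles built
from transverse simplices is $\|M\|_\calF$.  We only use the following
consequence of the definition: the vertices of a lift of a transverse simplex
lie in pairwise comparable leaves.

\begin{theorem}[Calegari~\cite{Calegari00}]
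\label{Thm:Calegari}
Suppose that $\calF$ is taut and does not branch in both directions.  Then
$\|M\|_\calF = \|M\|$. \qed
\end{theorem}

For $v = (v_0, v_1, v_2, v_3) \in (\HH^3)^4$ let $\vol(v)$ be the signed volume
of the geodesic tetrahedron with these vertices.  Set $\omega = e^{\pi i/3}$.
We choose conventions so that the regular ideal tetrahedron
$(\infty, 0, 1, \omega)$ is positively oriented.  Let $V$ be its volume.  We
recall three facts from~\cite[Chapters~6 and~7]{Thurston78}.
\begin{itemize}
\item
We have $|\vol(v)| \leq V$.  Among ideal tetrahedra, only the regular ones have
volume $V$.
\item
If $\sum a_i \sigma_i$ is a fundamental cycle, and $v^i$ lists the vertices of
a lift of $\sigma_i$, then $\sum a_i \vol(v^i) = \vol(M)$.
\item
We have $\|M\| = \vol(M)/V$.
\end{itemize}
We also need the following standard consequence of the first of these.

\begin{lemma}
\label{Lem:Regular}
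Suppose that $v^j$ is a sequence in $(\HH^3)^4$ with $\vol(v^j) \to V$.  Then
there are $x_j \in G$ so that $x_j v^j$ converges to $(\infty, 0, 1, \omega)$
in the closed ball.
\end{lemma}

\begin{proof}
Extend the rays from an interior point through the vertices.  This places $v^j$
inside an ideal tetrahedron of larger volume, whose shape must therefore tend
to the regular one.  Move the ideal tetrahedra so that they converge to
$(\infty, 0, 1, \omega)$.  Any accumulation point of the $v^j$ then spans a
tetrahedron, inside the regular one, of full volume.  So it is an even
permutation of $(\infty, 0, 1, \omega)$.  All such permutations are realised by
elements of $G$.
\end{proof}

\begin{definition}
Suppose that $d$ is a left-invariant pseudo-metric on $\Gamma$.  A cycle is
\emph{$K$--short} if, for every lift of each of its simplices, the labels of
the four vertices are pairwise within distance $K$.

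A subset $A \subset \Gamma$ is a \emph{half-space} if, for every $K$, the set
of elements lying within distance $K$ of both $A$ and $\Gamma - A$ is bounded.
The half-space is \emph{branching} if $A$ has three pairwise disjoint left
translates, and so does $\Gamma - A$.
\end{definition}

\subsection{M\"obius transformations}
We will use the following subgroups of $G$.
\begin{align*}
N &= \{ \zeta \mapsto \zeta + b : b \in \CC \} &
U &= \{ \zeta \mapsto \zeta + b : b \in \ZZ[\omega] \} \\
T &= \{ \zeta \mapsto a \zeta : a \in \CC^\times \} &
\Gamma_0 &= \PSL(2, \ZZ[\omega])
\end{align*}
We will also use the elements
\[
r(\zeta) = \omega \zeta, \qquad w(\zeta) = 1 - \zeta, \qquad s(\zeta) = 1/\zeta.
\]
Since $wr^3(\zeta) = \zeta + 1$, the group generated by $r$ and $w$ contains
$U$.  Since $\ZZ[\omega]$ is Euclidean, $U$ and $sUs$ generate $\Gamma_0$.  The
Bianchi group $\Gamma_0$ is a lattice in
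$G$~\cite{ElstrodtGrunewaldMennicke98}.  Finally, $G = NT \cup NTsN$.

Haar measure on $G$ is bi-invariant.  We scale it to give the compact space
$\Gamma \backslash G$ measure one.  Subgroups of $G$ act on
$\Gamma \backslash G$ on the right.

\begin{theorem}[Moore~\cite{Moore66}]
\label{Thm:Moore}
Every closed, non-compact subgroup of $G$ acts ergodically on
$\Gamma \backslash G$. \qed
\end{theorem}

\begin{theorem}[Veech~\cite{Veech77}]
\label{Thm:Veech}
Haar measure is the only $N$--invariant probability measure on
$\Gamma \backslash G$. \qed
\end{theorem}

\section{Zigzags and null-homotopies}
\label{Sec:Zigzags}

In this section $\calF$ is taut and co-orientable.  A \emph{piece} is a path in
$\HH^3$ that either is a transversal or lies in a leaf.  Let $c(p, q)$ be the
least number of pieces in a path from $p$ to $q$.  This is a
$\Gamma$--invariant metric.  Points in comparable leaves are at distance at
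most one.  In particular this holds for points in a common foliation chart, so
$c$ is bounded on compact sets.

\begin{definition}
Suppose that $\gamma$ is a concatenation of $n \geq 2$ transversals, which are
alternately positive and negative.  We call these the \emph{legs} of $\gamma$,
and we call the points where consecutive legs meet its \emph{cusps}.  Suppose
that each cusp has a pair of \emph{marks}, one in the interior of each adjacent
leg.  We require the following.
\begin{itemize}
\item
The two marks of a cusp lie in incomparable leaves.
\item
The marks are distinct, and appear along $\gamma$ in the same order as their
cusps.
\item
No cusp or endpoint of $\gamma$ shares a leaf with a mark.
\end{itemize}
Then we say that $\gamma$ is a \emph{zigzag}.
\end{definition}

\begin{proposition}
\label{Prop:Zigzag}
Suppose that $\gamma$ is a zigzag from $p$ to $q$, with $n$ legs.  Then
$c(p, q) = n$.
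\end{proposition}

\begin{proof}
Let $\Lambda$ be the union of the finitely many leaves that contain marks.  By
Theorem~\ref{Thm:Novikov} this is a properly embedded, co-oriented surface.
Suppose that $\gamma'$ is a path from $p$ to $q$ with $m$ pieces.  As
comparability is open, we may move the endpoints of the pieces off $\Lambda$.
Now $\gamma'$ is transverse to $\Lambda$, and all crossings along any one piece
have the same sign.

Let $H \from D \to \HH^3$ be a null-homotopy of the loop formed by $\gamma$ and
$\gamma'$, made transverse to $\Lambda$.  We identify $\gamma$ and $\gamma'$
with the corresponding arcs of $\bdy D$.  Let $\tau$ be the union of those
components of $H^{-1}(\Lambda)$ that end at a mark.  So $\tau$ is a disjoint
union of properly embedded arcs, each of which is sent into a single leaf.  The
closure $R$ of a component of $D - \tau$ is a \emph{region}.  It is a disc,
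with an even number of corners at the endpoints of $\tau$.  As
in~\cite{SchleimerSegerman20} we use the index
\[
\ind(R) = 1 - \frac{\corners(R)}{4}.
\]
This is additive under unions.  A region of positive index has exactly two
corners; we call it a \emph{boundary bigon}.

Suppose that some arc of $\tau$ has both endpoints on $\gamma$.  It cuts off a
disc, disjoint from $\gamma'$, of index $1/2$.  So this disc contains a
boundary bigon $R$.  One corner $a$ of $R$ is a mark.  The other corner $b$
also lies on $\gamma$, and there are no marks strictly between $a$ and $b$.
Let $\ell$ be the leg containing $a$.  Let $a'$ be the other mark of the same
cusp, and let $\ell'$ be the leg containing $a'$.  Then $b$ lies in $\ell$ or
in $\ell'$.  Also, $H(a)$ and $H(b)$ lie in the same leaf.  If $b$ lies in
$\ell$, then a transversal meets this leaf twice, contradicting
Theorem~\ref{Thm:Novikov}.  If $b$ lies in $\ell'$, then the leaves through the
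marks $a$ and $a'$ are comparable, contradicting the definition of a zigzag.

Thus every arc of $\tau$ runs from $\gamma$ to $\gamma'$.  These arcs are
disjoint and co-oriented.  So $\gamma$ and $\gamma'$ cross them in the same
order, and with the same signs.  Every leg contains a mark.  Therefore
$\gamma'$ has $n$ crossings with $\Lambda$ that alternate in sign, and so
$m \geq n$.
\end{proof}

We define a left-invariant pseudo-metric on $\Gamma$ by
$d_\calF(g, h) = c(go, ho)$.

\begin{proposition}
\label{Prop:Branching}
Suppose that $\calF$ branches in both directions.  Then $d_\calF$ is unbounded
and has a branching half-space.
\end{proposition}

\begin{proof}
Fix incomparable leaves $\lambda_1$ and $\lambda_2$ with a common upper bound.
Fix incomparable leaves $\mu_1$ and $\mu_2$ with a common lower bound $\kappa$.
Set $g_1 = 1$.  Using Lemma~\ref{Lem:Cofinal}, choose
$g_2, g_3, \ldots \in \Gamma$ so that
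\[
g_1 \lambda_2 > g_2 \mu_1, \qquad
g_2 \mu_2 < g_3 \lambda_1, \qquad
g_3 \lambda_2 > g_4 \mu_1, \qquad \ldots
\]
We ascend across $g_1 \lambda_1$ to a common upper bound of $g_1 \lambda_1$ and
$g_1 \lambda_2$.  We next descend across $g_1 \lambda_2$ and $g_2 \mu_1$ to a
common lower bound of $g_2 \mu_1$ and $g_2 \mu_2$.  We then ascend across
$g_2 \mu_2$ and $g_3 \lambda_1$, and so on.  We mark the listed crossings.
Stopping after $n$ legs, and perturbing the cusps and endpoints, gives a
zigzag.  By Proposition~\ref{Prop:Zigzag} the metric $c$ is unbounded.  As $c$
is bounded on $\Omega$, we deduce that $d_\calF$ is unbounded.

Fix any leaf $\lambda$ and set $A = \{ g \in \Gamma : go \in \lambda^+ \}$.
Suppose that $g$ is within distance $K$ of both $A$ and $\Gamma - A$.  Then one
of two paths leaving $go$, each with at most $K$ pieces, meets $\lambda$.
Since $\lambda$ has $c$--diameter one, the set of such $g$ is bounded.  So $A$
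is a half-space.

Consider a path descending from $\mu_1$ to $\kappa$ and then ascending to
$\mu_2$.  Since $\mu_1$ and $\mu_2$ are incomparable, it meets them only at its
endpoints.  So each of the two leaves lies on the negative side of the other.
Thus their closed positive sides are disjoint.  Choose $g \in \Gamma$ with
$\mu_2 < g \kappa$.  Then $\mu_1$, $g \mu_1$, and $g \mu_2$ have pairwise
disjoint positive sides.  By Lemma~\ref{Lem:Cofinal}, each of these sides
contains a translate of $\lambda \cup \lambda^+$.  So $A$ has three pairwise
disjoint translates.  The same argument, using $\lambda_1$ and $\lambda_2$,
gives three pairwise disjoint translates of $\lambda \cup \lambda^-$, and thus
of $\Gamma - A$.
\end{proof}

\section{Efficient cycles}
\label{Sec:Efficient}

Fix a left-invariant pseudo-metric $d$ on $\Gamma$ and a positive integer $K$.
For $B \subset \Gamma$, let $n(B)$ be the set of elements within distance $K$
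of some element of $B$.

We regard $x \in G$ as the ideal triangle $(x(\infty), x(0), x(1))$.  In the
next statement, $h_B(x)$ should be thought of as the probability that a face,
shaped like $x$, has the label of its first vertex in $B$.

\begin{proposition}
\label{Prop:Density}
Suppose that $z_k$ is a sequence of $K$--short fundamental cycles whose norms
tend to $\|M\|$.  Then there are measurable functions $h_B \from G \to [0, 1]$,
one for each $B \subset \Gamma$, so that the following hold almost everywhere.
\begin{enumerate}
\item
\label{Itm:Additive}
We have $h_\Gamma = 1$.  If $B$ and $B'$ are disjoint then
$h_{B \cup B'} = h_B + h_{B'}$.
\item
\label{Itm:Equivariant}
If $g \in \Gamma$ then $h_{gB}(gx) = h_B(x)$.
\item
\label{Itm:Unipotent}
If $u \in U$ then $h_B(xu) = h_B(x)$.
\item
\label{Itm:Swap}
We have $h_B(xs) \leq h_{n(B)}(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
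Lift $z_k$ to a $\Gamma$--invariant cycle in $\HH^3$.  Replace each simplex by
a point mass at its ordered list of vertices.  Now antisymmetrise; that is,
average over the $24$ permutations $\pi$ of the vertices, weighted by
$\sgn(\pi)$.  This gives a $\Gamma$--invariant signed measure
$\nu_k = \nu_k^+ - \nu_k^-$ on $(\HH^3)^4$.  Even permutations preserve the
positive and negative parts $\nu_k^\pm$, and odd permutations exchange them.

Masses and integrals in this paragraph are taken modulo $\Gamma$.  The mass of
$\nu_k^+$ is at most half of the norm of $z_k$.  On the other hand,
$\int \vol \, d\nu_k^+ = \vol(M)/2$.  Since $\vol \leq V$ and
$\|M\| = \vol(M)/V$, the mass of $\nu_k^+$ tends to $\|M\|/2$.  Furthermore,
for every $\eta > 0$,
\begin{equation}
\label{Eqn:Regular}
\mbox{the $\nu_k^+$--mass of $\{ \vol \leq V - \eta \}$ tends to zero.}
\end{equation}

Antisymmetrisation is a chain map, so the boundary of $\nu_k$ is zero.  By
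antisymmetry, the four terms of this boundary are equal.  Thus forgetting the
last vertex sends $\nu_k$ to zero.  So it sends $\nu_k^+$ and $\nu_k^-$ to one
and the same measure $\theta_k$ on $(\HH^3)^3$.  It follows that $\theta_k$ is
invariant under all permutations of the three vertices.  It also follows that
$\theta_k$ is the image of $\nu_k^+$ under both of the maps
\[
v \mapsto (v_0, v_1, v_2) \qquad \mbox{and} \qquad v \mapsto (v_0, v_1, v_3).
\]

Suppose that $p = (p_0, p_1, p_2)$ is a non-collinear triple in the closed
ball.  Draw the rays from the incentre of this triangle through its vertices.
The \emph{frame} $\fr(p) \in G$ is the element sending $(\infty, 0, 1)$ to the
endpoints of these rays.  The map $\fr$ is continuous and $G$--equivariant.
Also,
\begin{equation}
\label{Eqn:Frames}
\fr(p_0, p_2, p_1) = \fr(p) \, w \qquad \mbox{and} \qquad
\fr(p_1, p_0, p_2) = \fr(p) \, s.
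\end{equation}

Restrict $\theta_k$ to the non-collinear triples with $[p_0] \in B$.  Let
$m_{k, B}$ be the image of this restriction under $\fr$.  Then
$m_{k, B} \leq m_{k, \Gamma}$.  The latter measure is $\Gamma$--invariant.  By
\eqref{Eqn:Regular}, its mass modulo $\Gamma$ tends to $\|M\|/2$.  So on any
compact subset of $G$ the masses of the $m_{k, B}$ are uniformly bounded.  Fix
a non-principal ultrafilter, and let $m_B$ be the weak limit of the $m_{k, B}$
along it.

By construction $m_B$ is finitely additive in $B$, and left translation by
$g \in \Gamma$ sends $m_B$ to $m_{gB}$.  By \eqref{Eqn:Frames} and the symmetry
of $\theta_k$, the measure $m_B$ is invariant under right translation by $w$.
Since $z_k$ is $K$--short, for any triple charged by $\theta_k$ we have that
$[p_1] \in B$ implies $[p_0] \in n(B)$.  So, again by \eqref{Eqn:Frames}, the
right translate of $m_B$ by $s$ is at most $m_{n(B)}$.

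We next show that $m_B$ is invariant under right translation by $r$.  Suppose
that $\phi \from G \to \mathbb{R}$ is continuous, with compact support.  Our
two descriptions of $\theta_k$ give
\begin{align*}
\int \phi(x) \, dm_{k, B}
  &= \int_{[v_0] \in B} \phi\big(\fr(v_0, v_1, v_3)\big) \, d\nu_k^+, \\
\int \phi(xr) \, dm_{k, B}
  &= \int_{[v_0] \in B} \phi\big(\fr(v_0, v_1, v_2) \, r\big) \, d\nu_k^+.
\end{align*}
Here an integrand is taken to be zero where the frame is not defined.  The sum
$\sum_{g \in \Gamma} |\phi(gx)|$ is bounded independently of $x$.  So, by
\eqref{Eqn:Regular}, the contribution of $\{ \vol \leq V - \eta \}$ to either
integral tends to zero.  Note that $\fr(\infty, 0, \omega) = r$.  Thus, by
Lemma~\ref{Lem:Regular}, on $\{ \vol > V - \eta \}$ the element
$\fr(v_0, v_1, v_2)^{-1} \fr(v_0, v_1, v_3)$ lies in a neighbourhood of $r$
that shrinks with $\eta$.  As $\phi$ is uniformly continuous, the two integrals
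have the same limit.  So $m_B$ is right-invariant under $r$ and $w$, and
therefore under $U$.

Since $\Gamma \backslash G$ is compact, $m_\Gamma$ descends to a measure on it
of mass $\|M\|/2$.  We rescale all of the $m_B$ to make this mass one.
Averaging the right translates of $m_\Gamma$ over the torus $N/U$ gives an
$N$--invariant measure.  By Theorem~\ref{Thm:Veech} this is Haar measure.  Each
of the translates is $U$--invariant, and Haar measure is $U$--ergodic by
Theorem~\ref{Thm:Moore}.  So almost every translate is Haar measure.  Thus
$m_\Gamma$ is Haar measure.

Finally, since $m_B \leq m_\Gamma$, we may take $h_B$ to be the Radon--Nikodym
derivative of $m_B$ with respect to $m_\Gamma$.  As Haar measure is
bi-invariant, the four conclusions restate the properties of $m_B$ obtained
above.
\end{proof}

\section{Proof of the main result}
\label{Sec:Proof}

\begin{theorem}
\label{Thm:Short}
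Suppose that $d$ is an unbounded, left-invariant pseudo-metric on $\pi_1(M)$
which has a branching half-space.  Then for every $K$ there is an
$\epsilon > 0$ so that every $K$--short fundamental cycle has norm at least
$\|M\| + \epsilon$.
\end{theorem}

\begin{proof}
We may assume that $K$ is a positive integer.  If the conclusion fails, then
Proposition~\ref{Prop:Density} provides functions $h_B$.  We will use only
countably many of them, so we ignore null sets.  For an integer $R$, let
$B_R = \{ g \in \Gamma : d(1, g) \leq R \}$.

There are two steps.  First, we use the half-space to show that the vertices do
not escape to infinity with respect to $d$.  Second, we show that this lack of
escape forces $d$ to be bounded.

\subsection{Escaping vertices}

\begin{claim}
\label{Clm:Tight}
For almost every $x$ we have $h_{B_R}(x) \to 1$ as $R \to \infty$.
\end{claim}

\begin{proof}
For $B \subset \Gamma$ define $e_B$ to be the decreasing limit, as
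$R \to \infty$, of the functions $h_{B - B_R}$.  We must show that
$e_\Gamma = 0$.  By \eqref{Itm:Additive} the function $e_B$ is additive in $B$.
By \eqref{Itm:Unipotent} it is right-invariant under $U$.  Every translate of a
ball lies in a larger ball about the identity.  So \eqref{Itm:Equivariant}
gives $e_{gB}(gx) = e_B(x)$.

Let $A$ be the branching half-space.  Suppose that $B$ is $\Gamma$, or is a
translate of $A$ or of $\Gamma - A$.  Then $n(B) - B$ is bounded.  So for all
large $R$ we have
\[
n(B - B_R) \subset B - B_{R - K}.
\]
From \eqref{Itm:Swap} we deduce that $e_B(xs) \leq e_B(x)$.  As $s$ is an
involution, equality holds.  Thus $e_B$ is right-invariant under $U$ and $sUs$,
and so under $\Gamma_0$.

Since $\Gamma_0$ is a lattice, $G/\Gamma_0$ carries a $G$--invariant
probability measure.  Let $E(B)$ be the integral of $e_B$ with respect to this
measure.  Then $E(gB) = E(B)$ for all $g \in \Gamma$.  Because $A$ is
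branching, both $E(A)$ and $E(\Gamma - A)$ are at most $E(\Gamma)/3$.  However,
their sum is $E(\Gamma)$.  Thus $E(\Gamma) = 0$.
\end{proof}

\subsection{Settled vertices}

By Claim~\ref{Clm:Tight}, for almost every $x$ there is a least integer $R$ so
that $h_{gB_R}(x) > 1/2$ for some $g \in \Gamma$.  As a function of $x$, this
integer is left-invariant under $\Gamma$ and right-invariant under $U$.  By
Theorem~\ref{Thm:Moore} it is constant.  We fix this value of $R$ and define
\[
S(x) = \{ g \in \Gamma : h_{gB_R}(x) > 1/2 \}.
\]
This set is non-empty.  If $g$ and $g'$ lie in $S(x)$ then, by
\eqref{Itm:Additive}, the balls $gB_R$ and $g'B_R$ meet.  So $S(x)$ has
diameter at most $2R$.  Also $S(gx) = gS(x)$ for $g \in \Gamma$, and
$S(xu) = S(x)$ for $u \in U$.  We now set
\[
\rho(x, x') = \diam \big( S(x) \cup S(x') \big).
\]
This function is finite, measurable, symmetric, and $\Gamma$--invariant.  It
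obeys the triangle inequality.  For $y \in G$ we define a function on
$\Gamma \backslash G$ by $f_y(x) = \rho(x, xy)$.  Let $|y| \in [0, \infty]$ be
the essential supremum of $f_y$.  Since right translations preserve Haar
measure, we have $|yy'| \leq |y| + |y'|$.  Note that $|u| \leq 2R$ for all
$u \in U$.

\begin{claim}
\label{Clm:Somewhere}
There is a constant $C \geq 2R$ so that, for every $y \in G$, the set
$\{ f_y \leq C \}$ has positive measure.
\end{claim}

\begin{proof}
Choose $C_1$ so that the set
\[
X = \big\{ x \in G : \diam \big( \{ [xo] \} \cup S(x) \big) \leq C_1 \big\},
\]
which is $\Gamma$--invariant, has measure greater than $3/4$ in
$\Gamma \backslash G$.

For every distance there is an element of $N$ that moves $o$ by that distance.
Thus $G = \Stab(o) \cdot N \cdot \Stab(o)$.  Since $N/U$ is compact, there is a
compact set $Q \subset G$ with $G = QUQ$.  As $x$ ranges over $G$ and $q$
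ranges over $Q$, the element $[xo]^{-1} [xqo]$ takes only finitely many values.
So there is a constant $C_2$ with $d([xo], [xqo]) \leq C_2$.  Thus, if $x$ and
$xq$ both lie in $X$, then $\rho(x, xq) \leq 2C_1 + C_2$.

Now write $y = quq'$, with $q, q' \in Q$ and $u \in U$.  For a set of $x$ of
positive measure, all four of $x$, $xq$, $xqu$, and $xy$ lie in $X$.  For these
we have $f_y(x) \leq 2(2C_1 + C_2) + 2R$.
\end{proof}

\begin{claim}
\label{Clm:Spread}
Suppose that $J < G$ is an infinite discrete subgroup and that $y \in G$.
Suppose that $|j| \leq C'$ and $|y^{-1} j y| \leq C'$ for all $j \in J$.  Then
$|y| \leq C + 2C'$.
\end{claim}

\begin{proof}
For $j \in J$, and for almost every $x$, we have
\[
f_y(xj) \leq \rho(xj, x) + \rho(x, xy) + \rho(xy, xy \cdot y^{-1} j y)
        \leq f_y(x) + 2C'.
\]
By Claim~\ref{Clm:Somewhere} and Theorem~\ref{Thm:Moore}, the $J$--translates
of $\{ f_y \leq C \}$ cover almost all of $\Gamma \backslash G$.
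\end{proof}

We apply Claim~\ref{Clm:Spread} three times.
\begin{itemize}
\item
Suppose that $y \in N$.  Then $y$ commutes with $U$.  Taking $J = U$ and
$C' = C$ gives $|y| \leq 3C$.
\item
Suppose that $y \in T$.  Then $y^{-1} U y$ lies in $N$.  Taking $J = U$ and
$C' = 3C$ gives $|y| \leq 7C$.
\item
The element $s$ normalises the subgroup $J < T$ generated by
$\zeta \mapsto 2\zeta$.  Taking $C' = 7C$ gives $|s| \leq 15C$.
\end{itemize}
Since $G = NT \cup NTsN$, we deduce that $|y| \leq 28C$ for all $y \in G$.  By
Fubini's theorem, $\rho(x, x') \leq 28C$ for almost every pair
$(x, x') \in G \times G$.

Let $W = \{ x \in G : 1 \in S(x) \}$.  The $\Gamma$--translates of $W$ cover
almost all of $G$, so $W$ has positive measure.  Fix any $g \in \Gamma$.  Then
$W \times gW$ has positive measure, so it contains a pair with
$\rho(x, x') \leq 28C$.  As $1 \in S(x)$ and $g \in S(x')$, we find that
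$d(1, g) \leq 28C$.  Thus $d$ is bounded.  This contradiction proves
Theorem~\ref{Thm:Short}.
\end{proof}

\subsection{Transverse cycles}

\begin{theorem}
\label{Thm:Main}
Suppose that $M$ is a closed, oriented, hyperbolic three-manifold and that
$\calF$ is a taut foliation of $M$.  Then $\|M\|_\calF > \|M\|$ if and only if
$\calF$ branches in both directions.
\end{theorem}

\begin{proof}
The forward direction is Theorem~\ref{Thm:Calegari}.  So suppose that $\calF$
branches in both directions.  Passing to a double cover leaves $\cover{\calF}$
unchanged and doubles the simplicial volume.  Also, a transverse fundamental
cycle lifts to one of at most twice the norm.  So we may assume that $\calF$ is
co-orientable.

By Proposition~\ref{Prop:Branching}, the pseudo-metric $d_\calF$ satisfies the
hypotheses of Theorem~\ref{Thm:Short}.  Let $C_0$ be the $c$--diameter of
$\Omega$.  Suppose that $p$ and $q$ are vertices of a lift of a transverse
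simplex.  They lie in comparable leaves, so $c(p, q) \leq 1$.  Thus
$d_\calF([p], [q]) \leq 2C_0 + 1$.  So every transverse fundamental cycle is
$(2C_0 + 1)$--short.  Theorem~\ref{Thm:Short} now gives an $\epsilon > 0$ with
$\|M\|_\calF \geq \|M\| + \epsilon$.
\end{proof}

The same proof gives a gap when the edges of the simplices, instead of being
transverse, are allowed any fixed number of pieces.

\begin{thebibliography}{99}

\bibitem{BaderCapraceFurmanSisto22}
U.~Bader, P.-E.~Caprace, A.~Furman, and A.~Sisto.
\newblock Hyperbolic actions of higher-rank lattices in rank-one factors.
\newblock Preprint, 2022.

\bibitem{BaderFurman14}
U.~Bader and A.~Furman.
\newblock Boundaries, rigidity of representations, and Lyapunov exponents.
\newblock In \emph{Proceedings of the International Congress of Mathematicians,
Seoul}, 2014.

\bibitem{BaderFurmanSauer13}
U.~Bader, A.~Furman, and R.~Sauer.
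\newblock Integrable measure equivalence and rigidity of hyperbolic lattices.
\newblock \emph{Invent. Math.}, 194:313--379, 2013.

\bibitem{Calegari00}
D.~Calegari.
\newblock The Gromov norm and foliations.
\newblock \emph{Geom. Funct. Anal.}, 10:1423--1447, 2000.

\bibitem{Calegari03}
D.~Calegari.
\newblock Problems in foliations and laminations of 3-manifolds.
\newblock In \emph{Topology and geometry of manifolds}, Proc. Sympos. Pure
Math.~71, pages 297--335. Amer. Math. Soc., 2003.

\bibitem{Calegari07}
D.~Calegari.
\newblock \emph{Foliations and the geometry of 3-manifolds}.
\newblock Oxford University Press, 2007.

\bibitem{ElstrodtGrunewaldMennicke98}
J.~Elstrodt, F.~Grunewald, and J.~Mennicke.
\newblock \emph{Groups acting on hyperbolic space}.
\newblock Springer, 1998.

\bibitem{Fenley98}
S.~R. Fenley.
\newblock Limit sets of foliations in hyperbolic 3-manifolds.
\newblock \emph{Topology}, 37:875--894, 1998.

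\bibitem{Gromov82}
M.~Gromov.
\newblock Volume and bounded cohomology.
\newblock \emph{Inst. Hautes \'Etudes Sci. Publ. Math.}, 56:5--99, 1982.

\bibitem{Jungreis97}
D.~Jungreis.
\newblock Chains that realize the Gromov invariant of hyperbolic manifolds.
\newblock \emph{Ergodic Theory Dynam. Systems}, 17:643--648, 1997.

\bibitem{Kuessner03}
T.~Kuessner.
\newblock Efficient fundamental cycles of cusped hyperbolic manifolds.
\newblock \emph{Pacific J. Math.}, 211:283--313, 2003.

\bibitem{Moore66}
C.~C. Moore.
\newblock Ergodicity of flows on homogeneous spaces.
\newblock \emph{Amer. J. Math.}, 88:154--178, 1966.

\bibitem{Novikov65}
S.~P. Novikov.
\newblock The topology of foliations.
\newblock \emph{Trudy Moskov. Mat. Obshch.}, 14:248--278, 1965.

\bibitem{RobertsShareshianStein03}
R.~Roberts, J.~Shareshian, and M.~Stein.
\newblock Infinitely many hyperbolic 3-manifolds which contain no Reebless
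foliation.
\newblock \emph{J. Amer. Math. Soc.}, 16:639--679, 2003.

\bibitem{SchleimerSegerman20}
S.~Schleimer and H.~Segerman.
\newblock Essential loops in taut ideal triangulations.
\newblock \emph{Algebr. Geom. Topol.}, 20:487--501, 2020.
\newblock arXiv:1902.03206.

\bibitem{Solodov82}
V.~V. Solodov.
\newblock Components of topological foliations.
\newblock \emph{Mat. Sb.}, 119:340--354, 1982.

\bibitem{Thurston78}
W.~P. Thurston.
\newblock \emph{The geometry and topology of three-manifolds}.
\newblock Lecture notes, Princeton University, 1978.

\bibitem{Veech77}
W.~A. Veech.
\newblock Unique ergodicity of horospherical flows.
\newblock \emph{Amer. J. Math.}, 99:827--859, 1977.

\end{thebibliography}

\end{document}
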